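\documentclass[aps,rmp,twocolumn,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\RE}{{\rm Re}}
\newcommand{\A}{{\sf A}}
\newcommand{\G}{{\sf G}}
\newcommand{\N}{{\sf N}}
\newcommand{\D}{{\cal D}}
\newcommand{\M}{{\cal M}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Maximum Drag Reduction without Closure:\\ Aligned Polymers Extinguish the Reynolds Stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theory of the Maximum Drag Reduction (MDR) asymptote due to Procaccia, L'vov and Benzi rests on two statements: polymers act through an effective viscosity set by their wall-normal extent, and the Reynolds stress becomes negligible. The first is a closure and the second an assumption. We derive rigorous versions of both from the three-dimensional equations of motion, in pipes and channels, for FENE-P fluids, rigid rods and free-draining bead-spring chains with any spring law. The effective viscosity law holds as an exact inequality at all Reynolds and Deborah numbers. For flows of bounded speed and acceleration, the Reynolds stress is bounded by a power of the misalignment of the polymers, uniformly in the length of the duct. In the aligned limit a viscosity profile of slope at most $\alpha$ therefore gives a throughput of at least $\alpha^{-1}\ln\RE$ to leading order. The Reynolds stress disappears for every $\alpha$, so its disappearance does not select the slope of the MDR. Virk's value $1/11.7$ is instead a lower bound: with a smaller viscosity slope the flow exceeds the asymptote. We do not compute this number, and we do not prove that the dynamics must align the polymers.
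\end{abstract}
\maketitle

\section{Introduction}

Dissolved polymers lower the drag of turbulent flow along a wall, but the effect saturates. Consider a channel of half-width $L$, a fluid of unit density, a pressure gradient $p'$ and a solvent viscosity $\nu_0$. Wall units are defined by
\begin{equation}
\RE=\frac{L\sqrt{p'L}}{\nu_0},\quad y^+=\frac{y\RE}{L},\quad V^+=\frac{V}{\sqrt{p'L}} .
\end{equation}
Virk (1975) found that the mean velocity saturates near
\begin{equation}
V^+=11.7\ln y^+-17 , \label{virk}
\end{equation}
which is the MDR asymptote. Flexible and rod-like polymers reach the same curve, a fact known as additive equivalence (Virk {\it et al.}, 1997).

\subsection{The existing theory and its assumptions}

Procaccia, L'vov and Benzi (2008), referred to below as PLB, explain Eq.~(\ref{virk}) in three steps, following L'vov {\it et al.} (2004) and Benzi {\it et al.} (2005).

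(i) The polymer shear stress is replaced by $c_1\nu_pR_{yy}S$. Here $S$ is the mean shear, $R_{yy}$ the mean wall-normal conformation, $\nu_p$ a measure of concentration and $c_1$ an unknown constant.

(ii) When the polymers are stretched and aligned with the stream, the Reynolds stress $W$ is taken to be negligible. The mean flow is then the laminar flow of an effective viscosity, which gives a log-law if that viscosity grows as $\alpha y^+$.

(iii) A model of the energy balance, with $W$ proportional to the turbulent energy $K$, has solutions with $W>0$ only for $\alpha<1/12$. The MDR is identified with the end of this branch.

Later work has complicated the picture. Xi and Graham (2010) related the MDR to weak Newtonian states, and White {\it et al.} (2012) questioned its logarithmic form. Samanta {\it et al.} (2013) related it to elasto-inertial turbulence, in which the polymers drive the fluctuations; see Dubief {\it et al.} (2023). Choueiri {\it et al.} (2018) exceeded the asymptote in experiments. Even step (ii) is debated. Warholic {\it et al.} (1999) measured an almost vanishing $W$, while Ptasinski {\it et al.} (2003) and Dallas {\it et al.} (2010) found a finite one.

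Rigorous bounds have not reached this regime. The energy method fails for Oldroyd-B fluids (Doering {\it et al.}, 2006), and global stability has been proved for Couette flow in a restricted range of parameters (Binns and Wynn, 2023). The first drag bounds obtained by the background method, for Oldroyd-B Couette flow, require the elasticity to vanish as the Reynolds number grows (Chen {\it et al.}, 2026). Goluskin (2026) describes the strongly elastic case as open.

\subsection{What is shown here}

Section~\ref{model} isolates three exact properties shared by flexible and rod-like polymers. Everything else follows from them, which accounts for additive equivalence at the level of our bounds. Theorem~1 replaces step (i) by an inequality with no unknown constant. Theorem~2, our main result, proves step (ii) with an explicit error. Section~\ref{mdr} obtains the log-law as a bound and shows that the turbulent branch of step (iii) does not survive in the aligned limit. Section~\ref{cross} treats finite extensibility.

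Several ingredients are borrowed. The stress formula (\ref{P1}) is due to Giesekus (see Bird {\it et al.}, 1987). The use of a trial profile follows Constantin and Doering (1995), and variational bounds on polymer viscosities go back at least to Fixman (1983). Joseph and Tao (1963) showed that a Newtonian cross flow decays if it is independent of the streamwise coordinate. The role of the second normal stress difference in driving cross flow is discussed by Speziale (1984). That elongational viscosity suppresses eddies is an old proposal (Lumley, 1969; Roy and Larson, 2005). We know of no earlier proof that alignment controls the Reynolds stress.

\section{Model Equations and the Additive Equivalence}\label{model}

The duct is periodic in $x$, with any period. Its cross-section $\Sigma$ has size $L$. It is either a smooth bounded domain, or the strip $0<y<2L$ with a periodic coordinate $z$. The velocity $\bm U=(U_x,\bm v)$, with cross flow $\bm v=(U_y,U_z)$, vanishes on the wall and obeys
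\begin{equation}
D_t\bm U=p'\hat{\bm x}-\nabla p+\nu_0\Delta\bm U+\nabla\cdot\sigma,\quad \nabla\cdot\bm U=0 . \label{NS}
\end{equation}
Here $D_t=\partial_t+\bm U\cdot\nabla$, the pressure $p$ is periodic, and $\sigma$ is the symmetric polymer stress. We write $\G_{ij}=\partial_jU_i$. The indices $\beta,\gamma$ take the values $y,z$.

We consider smooth solutions that exist for all $t>0$, whose long-time averages converge and whose mean profiles are smooth. An overbar is the average over $x$ and $t$. Brackets $\langle\cdot\rangle$ include the average over $\Sigma$, and $\|f\|^2=\langle|f|^2\rangle$. The throughput is $V_b=\langle U_x\rangle$, and the Reynolds stress is $\bm W=-\overline{U_x\bm v}$.

\subsection{Three properties of a dilute solution}

We require a symmetric tensor $\A\ge0$ with the dimension of viscosity, a free energy $F$ that is bounded below, and a dissipation $\D\ge0$, such that
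\begin{align}
D_t\A&=\G\A+\A\G^T-\sigma , \label{P1}\\
\sigma:\G&=D_tF+\D , \label{P2}\\
(\sigma:{\sf B})^2&\le 2\D\,\tr({\sf B}\A{\sf B}^T)\ \ \text{for all matrices }{\sf B}. \label{P3}
\end{align}
We use Eq.~(\ref{P3}) with ${\sf B}=\hat{\bm x}\bm q$ for a vector $\bm q$, and with ${\sf B}={\sf I}$:
\begin{equation}
(\hat{\bm x}\cdot\sigma\bm q)^2\le2\D\,\bm q\cdot\A\bm q,\qquad (\tr\sigma)^2\le2\D\,\tr\A . \label{P4}
\end{equation}

\subsection{Flexible polymers, rods and chains}

{\it FENE-P.} Let ${\sf R}$ be the conformation tensor, $\tau$ the relaxation time and $P=(R_m-1)/(R_m-\tr{\sf R})$ the Peterlin function. Then $\sigma=\nu_p(P{\sf R}-{\sf I})/\tau$, and the equation for ${\sf R}$ is Eq.~(\ref{P1}) with $\A=\nu_p{\sf R}$. The standard free energy (see Hu and Leli\`evre, 2007) is
\[
F=-\frac{\nu_p}{2\tau}\Big[(R_m-1)\ln\Big(1-\frac{\tr{\sf R}}{R_m}\Big)+\ln\det{\sf R}\Big].
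\]
It is bounded below and satisfies $\partial F/\partial\A=\frac12\sigma\A^{-1}$. Since $\sigma$ commutes with $\A$, Eq.~(\ref{P2}) holds with $\D=\frac12\tr(\sigma\A^{-1}\sigma)$. Equation~(\ref{P3}) is the Cauchy--Schwarz inequality for $(\sigma\A^{-1/2}):({\sf B}\A^{1/2})$. The Oldroyd-B fluid is the case $R_m=\infty$, $P=1$.

{\it Rods.} The model of PLB has $\sigma=6\nu_p(\bm n\cdot\G\bm n)\bm n\bm n$, with a unit director obeying $D_t\bm n=\G\bm n-(\bm n\cdot\G\bm n)\bm n$. Take
\[
\A=3\nu_p\bm n\bm n,\qquad F=0,\qquad \D=6\nu_p(\bm n\cdot\G\bm n)^2 .
\]
Equations (\ref{P1}) and (\ref{P2}) follow by substitution, and Eq.~(\ref{P3}) reduces to $(\bm n\cdot{\sf B}\bm n)^2\le|{\sf B}\bm n|^2$.

{\it Bead-spring chains.} Let there be $c$ molecules per unit volume. Each has $N_p$ beads of friction $\zeta$, at positions $\bm r_i$ relative to the centre of mass. The potential $\Phi$ is any rotation-invariant function with $e^{-\Phi/k_BT}$ integrable. The distribution $\Psi$ of configurations obeys
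\begin{gather*}
D_t\Psi+\textstyle\sum_i\nabla_i\cdot[(\G\bm r_i+\bm\xi_i)\Psi]=0,\\
\bm\xi_i=-\zeta^{-1}\nabla_i(k_BT\ln\Psi+\Phi).
\end{gather*}
With ${\rm E}$ the average over $\Psi$, the Kramers stress is $\sigma=-c\zeta\sum_i{\rm E}[\bm\xi_i\bm r_i]$. Take
\begin{gather*}
\A=\tfrac12c\zeta\textstyle\sum_i{\rm E}[\bm r_i\bm r_i],\qquad \D=c\zeta\sum_i{\rm E}|\bm\xi_i|^2,\\
F=c\,{\rm E}[k_BT\ln\Psi+\Phi].
\end{gather*}
One integration by parts gives Eq.~(\ref{P1}). Another gives $D_tF=-c\zeta\sum_i{\rm E}[(\G\bm r_i+\bm\xi_i)\cdot\bm\xi_i]$, which is Eq.~(\ref{P2}). Finally $\sigma:{\sf B}=-c\zeta\sum_i{\rm E}[\bm\xi_i\cdot{\sf B}\bm r_i]$, and the Cauchy--Schwarz inequality gives Eq.~(\ref{P3}). No Peterlin closure is involved.

In all three cases the concentration may be non-uniform, provided it is bounded and carried by the fluid.

\section{The Effective Viscosity}

\subsection{The exact balance equations}

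Multiply Eq.~(\ref{NS}) by $\bm U$ and use Eq.~(\ref{P2}):
\[
\frac d{dt}\int\big(\tfrac12|\bm U|^2+F\big)=\int\big(p'U_x-\nu_0|\nabla\bm U|^2-\D\big).
\]
Because $F$ is bounded below,
\begin{equation}
\nu_0\|\nabla\bm U\|^2+\langle\D\rangle\le p'V_b . \label{energy}
\end{equation}
By Poincar\'e's inequality the kinetic energy grows at most linearly in time, so the momentum grows at most as $t^{1/2}$.

Now let $\phi(y,z)$ be any Lipschitz function vanishing on the wall. Multiply Eq.~(\ref{NS}) by $\phi\hat{\bm x}$ and average. The time derivative and the pressure drop out, leaving
\begin{equation}
p'\langle\phi\rangle=\big\langle(\nu_0\nabla U_x+\sigma\hat{\bm x}+\bm W)\cdot\nabla\phi\big\rangle . \label{mom}
\end{equation}
The viscous term satisfies the identity
\[
2\nabla U_x\cdot\nabla\phi=|\nabla\bm U|^2+|\nabla\phi|^2-|\nabla(\bm U-\phi\hat{\bm x})|^2 .
\]
By Eq.~(\ref{P4}), the polymer term satisfies $2\hat{\bm x}\cdot\sigma\nabla\phi\le\D+2\nabla\phi\cdot\A\nabla\phi$. Inserting both in twice Eq.~(\ref{mom}) and using Eq.~(\ref{energy}) proves the following.

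\begin{theorem}
Define the effective viscosity
\begin{equation}
\nu_{\beta\gamma}=\nu_0\delta_{\beta\gamma}+2\overline{\A}_{\beta\gamma}. \label{nueff}
\end{equation}
Then for every $\phi$,
\begin{align}
p'V_b\ge{}&\,2p'\langle\phi\rangle-\langle\nabla\phi\cdot\nu\nabla\phi\rangle-2\langle\bm W\cdot\nabla\phi\rangle\nonumber\\
&+\nu_0\|\nabla(\bm U-\phi\hat{\bm x})\|^2 . \label{T1}
\end{align}
\end{theorem}

The maximum over $\phi$ of the first two terms on the right is $p'V_{\rm eff}$, where $V_{\rm eff}$ is the throughput of the laminar flow of viscosity $\nu$.

In a channel let $y$ be the distance from the nearer wall, and average the profiles over $z$ and over the two halves. Write $W^+=W_y/p'L$ and $\nu^+=\nu_{yy}/\nu_0$. For $\phi=\phi(y)$, Eq.~(\ref{T1}) reads in wall units
\begin{align}
V_b^+\ge\int_0^{\RE}\Big[&2\Big(1-\frac{y^+}{\RE}-W^+\Big)\phi'-\nu^+\phi'^2\nonumber\\
&+\overline{|\nabla(\bm U-\phi\hat{\bm x})|^2}\,\Big]dy^+ . \label{T1c}
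\end{align}
Dropping the last term and optimizing $\phi'$ at each height gives
\begin{equation}
V_b^+\ge\int_0^{\RE}\frac{(1-y^+/\RE-W^+)^2}{\nu^+(y^+)}\,dy^+ . \label{sum}
\end{equation}
This holds at every Reynolds number, Deborah number and concentration. It contains only profiles that simulations routinely record.

\subsection{The coefficient of the effective viscosity}

The polymer part of $\nu_{yy}$ is $6\nu_p\overline{n_y^2}$ for rods and $2\nu_p\overline{R}_{yy}$ for flexible polymers. The factor 2 in the local inequality (\ref{P4}) cannot be lowered, even for aligned molecules.

To see this, put an Oldroyd-B fluid in the uniform gradient $\G_{xy}=S$, $\G_{yx}=q/(4\tau^2S)$, with $0\le q<1$. The steady solution is
\[
R_{xy}=\frac{\tau(S+\G_{yx})}{1-q},\qquad R_{yy}=1+2\tau\G_{yx}R_{xy},
\]
and $\D=\sigma_{xy}(S+\G_{yx})$. As $\tau S\to\infty$ the flow tends to simple shear, while
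\[
\frac{\sigma_{xy}}{\nu_pR_{yy}S}\to\frac2{2-q},\qquad \frac{\sigma_{xy}^2}{\A_{yy}\D}\to\frac2{2-q}.
\]
Thus alignment alone does not fix the constant $c_1$ of step (i). It takes every value in $[1,2)$ in this example.

\section{The Disappearance of the Reynolds Stress}\label{main}

\subsection{The aligned limit}

Equation~(\ref{P1}) shows that $2\A_{xx}$ acts as an elongational viscosity along the stream. The ratio
\begin{equation}
\vartheta^2=\frac{\nu_0+\A_{yy}+\A_{zz}}{\nu_0+\tr\A}\le1
\end{equation}
is therefore a local inverse Trouton ratio. It is small where the polymers are stretched along $x$. We describe the polymers by three numbers,
\begin{gather}
\theta=\|\vartheta\|,\qquad s^2=1+\langle\A_{yy}+\A_{zz}\rangle/\nu_0,\nonumber\\
\chi=\big\langle|\sigma_{yy}-\sigma_{zz}|+|\sigma_{yz}|\big\rangle/p'L .
\end{gather}
They measure the misalignment, the transverse viscosity and the second normal stress difference. We describe the speed and acceleration of the flow by
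\[
\M=\max\Big(1,\RE^2,\frac{L\sup|\bm U|}{\nu_0}\Big),\qquad a=\frac{L^3\|\partial_t\bm v\|}{\nu_0^2\M^2}.
\]
A flow whose speed is at most a few times the laminar speed has $\M\sim\RE^2$. Finally set
\begin{equation}
\delta=(1+a)\,s\,\theta+\chi . \label{delta}
\end{equation}

\begin{theorem}
Every solution with finite $\M$ satisfies
\begin{align}
\|\bm v\|&\le C\M^2\delta^{1/5}\,\nu_0/L, \label{T2a}\\
\|\bm W\|&\le C\M^3\delta^{1/5}\,\nu_0^2/L^2, \label{T2b}\\
V_b&\ge V_{\rm eff}-C\M^3\delta^{1/5}\,\nu_0/L . \label{T2c}
\end{align}
The constant $C$ depends only on the shape of $\Sigma$. It is independent of the length of the duct, the polymer model, the concentration and the relaxation time.
\end{theorem}

We call a family of solutions an {\it aligned limit} if $\RE$ is fixed, $\M$ is bounded and $\delta\to0$. This is the regime that PLB assume: the transverse viscosity stays finite while the molecules line up with the stream.

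To make the correspondence explicit, suppose that $s$ and $a$ are bounded. For any $H>0$, $\theta^2$ is at most $s^2/H$ plus the fraction of space and time in which $\tr\A<H\nu_0$. So $\theta\to0$ if $\tr\A/\nu_0$ diverges in all but a vanishing fraction of the flow. For rods $\theta^2=s^2/(1+3\nu_p/\nu_0)$, and high concentration suffices.

For Oldroyd-B fluids $\chi\le\frac32s^2/{\rm De}$, with ${\rm De}=\tau p'L/\nu_0$. For FENE-P the same estimate holds with $\tau/P$ in place of $\tau$ inside the average. For rods, Eq.~(\ref{energy}) gives $\chi\to0$ whenever $\nu_p\langle(n_y^2+n_z^2)^2\rangle\to0$. This last condition expresses the small-angle expansion of PLB.

The mechanism has two parts. A cross flow that varies along the stream tilts the polymers, so alignment excludes it. A cross flow that hardly varies along the stream cannot draw energy from the mean shear, so viscosity removes it.

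In the proof we take $L=\nu_0=1$. Then $p'=\RE^2\le\M$, and Eq.~(\ref{energy}) gives
\begin{equation}
\|\nabla\bm U\|^2+\langle\D\rangle\le\M^2 . \label{E}
\end{equation}

\subsection{Short waves}

Let $Z=1+\tr\A$ and $\N=\A/Z$. By Eq.~(\ref{P1}),
\[
D_t\N=\G\N+\N\G^T-\frac\sigma Z-\N\Big(2\N:\G-\frac{\tr\sigma}Z\Big).
\]
Define the tilt $m_\beta=\N_{\beta x}$. Since $\N_{xx}=1-\vartheta^2$, the $\beta x$ component of this equation is
\begin{equation}
\partial_x\bm v=D_t\bm m+\bm e, \label{tilt}
\end{equation}
where
\begin{align*}
e_\beta={}&\vartheta^2\partial_xv_\beta-\G_{\beta\gamma}m_\gamma-\N_{\beta j}\G_{xj}+\sigma_{\beta x}/Z\\
&+m_\beta\big(2\N:\G-\tr\sigma/Z\big).
\end{align*}
We have $\N\ge0$, $\tr\N\le1$ and $\N_{yy}+\N_{zz}\le\vartheta^2$. Hence $|\bm m|\le\vartheta$ and $|\N_{\beta j}|\le\vartheta$. Equation~(\ref{P4}) gives $|\sigma_{\beta x}|\le\vartheta\sqrt{2\D Z}$ and $|\tr\sigma|\le\sqrt{2\D Z}$. As $Z\ge1$,
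\begin{equation}
|\bm e|\le C\vartheta\big(|\nabla\bm U|+\sqrt\D\big). \label{err}
\end{equation}

Let $J$ be the centred running average in $x$ over a length $\ell\ge1$. It is self-adjoint and commutes with derivatives. In both the mean-square and the maximum norm, $J$ has norm at most 1 and $\partial_xJ$ has norm at most $2/\ell$.

The operator $J^2$ averages over shifts of length at most $\ell$. The short-wave part of the cross flow can therefore be written
\[
\bm v_s\equiv\bm v-J^2\bm v=k*\partial_x\bm v,\qquad \int|k|\,dx\le\ell .
\]
Let $\bm\psi$ be the convolution of $\bm v_s$ with $k(-x)$. Then $\|\bm v_s\|^2=\langle\bm\psi\cdot\partial_x\bm v\rangle$. The definitions of $\M$ and $a$, together with Eq.~(\ref{E}), give
\[
\sup|\bm\psi|\le2\ell\M,\qquad \|D_t\bm\psi\|\le2\ell(1+a)\M^2 .
\]
The product $\bm m\cdot\bm\psi$ is bounded, so $\langle D_t(\bm m\cdot\bm\psi)\rangle=0$. Equations (\ref{tilt}) and (\ref{err}) now yield
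\begin{align}
\|\bm v_s\|^2&=-\langle\bm m\cdot D_t\bm\psi\rangle+\langle\bm e\cdot\bm\psi\rangle\nonumber\\
&\le C\ell(1+a)\theta\M^2 . \label{short}
\end{align}

\subsection{Long waves}

The stress $\sigma_{xx}$ may diverge in the aligned limit, and we have no bound on the pressure. We therefore test Eq.~(\ref{NS}) with a field that sees neither.

Let $\Pi$ be the orthogonal projector onto the eigenfunctions of the no-slip Stokes operator on $\Sigma$ with eigenvalues at most $\Lambda$, where $\Lambda\ge1$. The properties of $\Pi$ that we need are listed in the Appendix. Put
\[
\bm w=J\bm v,\qquad \bm f=\Pi\bm w,\qquad \bm g=J\bm f .
\]
We regard $\bm g$ as a three-dimensional field with no $x$ component. It is solenoidal and vanishes on the wall.

Multiply Eq.~(\ref{NS}) by $\bm g$ and average. The pressure and the driving force drop out. So does the time derivative, because $\langle\bm g\cdot\partial_t\bm v\rangle=\langle\partial_t|\bm f|^2\rangle/2=0$. Using $\langle\bm g\cdot(\bm U\cdot\nabla)\bm g\rangle=0$, we obtain
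\begin{equation}
\langle\nabla\bm w:\nabla\bm f\rangle=\big\langle(\bm v-\bm g)\cdot(\bm U\cdot\nabla)\bm g\big\rangle-\langle\sigma:\nabla\bm g\rangle . \label{roll}
\end{equation}
We estimate the three terms in turn.

{\it Viscosity.} Incompressibility gives $\nabla_\perp\cdot\bm w=-\partial_xJU_x$, which is at most $2\M/\ell$ in size. By Eq.~(\ref{A3}) we can write $\bm w=\bm w_0+\bm b$, where $\bm w_0$ is solenoidal on $\Sigma$, both parts vanish on the wall, and
\[
\|\bm b\|+\|\nabla_\perp\bm b\|\le C\M/\ell .
\]
Since $\Pi\bm w_0=\bm f-\Pi\bm b$, Eqs.~(\ref{A1}) and (\ref{A2}) give
\begin{align}
\langle\nabla\bm w:\nabla\bm f\rangle&=\|\nabla\bm f\|^2+\big\langle\nabla_\perp(\bm b-\Pi\bm b):\nabla_\perp\bm f\big\rangle\nonumber\\
&\ge\|\nabla\bm f\|^2-C\M\Lambda^{1/2}\ell^{-1}\|\nabla\bm f\| . \label{visc}
\end{align}

{\it Inertia.} The first term on the right of Eq.~(\ref{roll}) is at most $\M\|\nabla\bm f\|\,\|\bm v-\bm g\|$. We have $\bm v-\bm g=\bm v_s+J(1-\Pi)(\bm w_0+\bm b)$. Equations (\ref{E}) and (\ref{A2}) then give
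\begin{equation}
\|\bm v-\bm g\|\le\|\bm v_s\|+C\M\big(\Lambda^{-1/2}+\ell^{-1}\big). \label{rest}
\end{equation}

{\it Polymers.} By Eq.~(\ref{A1}),
\[
\sup|\partial_x\bm g|\le C\M\Lambda^{1/2}/\ell,\qquad \sup|\nabla_\perp\bm g|\le C\M\Lambda .
\]
The first derivative multiplies $\sigma_{\beta x}$, and Eqs.~(\ref{P4}) and (\ref{E}) give $\langle|\sigma_{\beta x}|\rangle\le\sqrt2\,s\M$. The second multiplies only $\sigma_{yy}-\sigma_{zz}$ and $\sigma_{yz}$, because $\nabla_\perp\cdot\bm g=0$. Hence
\begin{equation}
|\langle\sigma:\nabla\bm g\rangle|\le C\M^2\big(s\Lambda^{1/2}/\ell+\chi\Lambda\big). \label{pol}
\end{equation}

Insert these estimates in Eq.~(\ref{roll}) and absorb the terms linear in $\|\nabla\bm f\|$ by Young's inequality:
\[
\|\nabla\bm f\|^2\le C\M^2\Big(\|\bm v-\bm g\|^2+\frac\Lambda{\ell^2}+\frac{s\Lambda^{1/2}}\ell+\chi\Lambda\Big).
\]
Poincar\'e's inequality on $\Sigma$ gives $\|\bm v\|\le\|\bm v-\bm g\|+C\|\nabla\bm f\|$. With Eqs.~(\ref{short}) and (\ref{rest}) we arrive at
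\begin{equation}
\frac{\|\bm v\|^2}{C\M^4}\le\ell(1+a)\theta+\frac1\Lambda+\frac\Lambda{\ell^2}+\frac{s\Lambda^{1/2}}\ell+\chi\Lambda .
\end{equation}

For $0<\delta\le1$ choose $\Lambda=\delta^{-2/5}$ and $\ell=s\,\delta^{-3/5}$. Each term on the right is then at most $\delta^{2/5}$, which proves Eq.~(\ref{T2a}). The same choice works with any larger number in place of $\delta$, which covers $\delta=0$. For $\delta>1$ the bound follows from $\|\bm v\|\le\M$.

Equation~(\ref{T2b}) follows from $\|\bm W\|\le\M\|\bm v\|$. For Eq.~(\ref{T2c}), take $\phi$ in Theorem~1 to be the laminar profile of viscosity $\nu$. It satisfies $\|\nabla\phi\|^2\le p'\langle\phi\rangle$, and so $\|\nabla\phi\|\le Cp'$. The Reynolds stress term in Eq.~(\ref{T1}) is then at most $Cp'\|\bm W\|$. This completes the proof of Theorem~2.

\section{Consequences for the MDR}\label{mdr}

\subsection{The log-law}

By Eqs.~(\ref{sum}) and (\ref{T2b}), an aligned limit in a channel satisfies
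\begin{equation}
V_b^+\ge\int_0^{\RE}\frac{(1-y^+/\RE)^2}{\nu^+(y^+)}\,dy^+-o(1). \label{lim}
\end{equation}
Suppose that $\nu^+\le\max(\nu_w,\alpha y^+)$ for constants $\nu_w$ and $\alpha$, and that $\eta=\nu_w/(\alpha\RE)\le1$. The integral is then at least $\alpha^{-1}(-\ln\eta-\frac12+\eta-\frac16\eta^2)$. Therefore
\begin{equation}
\liminf V_b^+\ge\frac1\alpha\Big[\ln\frac{\alpha\RE}{\nu_w}-\frac12\Big]. \label{log}
\end{equation}
This is the log-law of a linear viscosity profile, obtained without a closure and in the same form for flexible and rod-like polymers.

\subsection{The meaning of Virk's slope}

Averaged across the channel, Eq.~(\ref{virk}) gives $V_b^+\approx11.7\ln\RE-28.7$. Comparison with Eq.~(\ref{log}) shows the following.

{\bf An aligned limit with $\nu^+\le\max(\nu_w,\alpha y^+)$ and $\alpha<1/11.7$ exceeds Virk's throughput once $\RE$ is large enough.}

Conversely, aligned flows that follow Virk's law cannot keep their viscosity below any such line. For flexible polymers, a linear profile of $\nu_p\overline R_{yy}/\nu_0$ must have slope at least $1/23.4$. The linear growth of $R_{yy}$ predicted by PLB is thus the least growth compatible with the measured drag.

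The logic of step (iii), however, is reversed. In the balance equations of PLB, $W^+$ is positive and independent of the Deborah number for each $\alpha<1/12$. Theorem~2 shows that these solutions are not aligned limits of the equations of motion, since $W\to0$ at every slope. What removes the Reynolds stress is the large ratio of $\A_{xx}$ to the transverse viscosity, and $\A_{xx}$ is absent from those balance equations. The wall-normal viscosity is what holds the throughput down.

The extreme case is $s\to1$. Equation~(\ref{energy}) implies that $V_b$ never exceeds the laminar throughput of the solvent, as in the Newtonian case (Thomas, 1942). Take $\phi$ in Eq.~(\ref{T1}) to be that laminar profile. In an aligned limit with $s\to1$ it follows that $\|\nabla(\bm U-\phi\hat{\bm x})\|\to0$, so the flow relaminarizes completely. This agrees qualitatively with the laminar window observed by Choueiri {\it et al.} (2018).

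No particular slope can follow from Eqs.~(\ref{P1})--(\ref{P3}) and alignment alone. An Oldroyd-B fluid with a smooth concentration profile $\nu_p(y)>0$ has the exact parallel solution
\begin{gather*}
S=\frac{p'(L-y)}{\nu_0+\nu_p(y)},\qquad R_{yy}=R_{zz}=1,\\
R_{xy}=\tau S,\qquad R_{xx}=1+2\tau^2S^2 .
\end{gather*}
Here $a=\chi=0$, the numbers $s$ and $\M$ do not depend on $\tau$, and $\theta\to0$ as $\tau\to\infty$. A linear $\nu_p(y)$ produces a log-law of any prescribed slope. These solutions also show that the bound (\ref{lim}) cannot be improved by more than a factor of two.

\subsection{The source of the fluctuations}

Let $V=\overline{U_x}$ and $\bm u=\bm U-V\hat{\bm x}$. Subtract Eq.~(\ref{mom}) with $\phi=V$ from the mean balance of kinetic energy:
\begin{equation}
\nu_0\|\nabla\bm u\|^2+\langle\sigma:\nabla\bm u\rangle=\langle\bm W\cdot\nabla V\rangle .
\end{equation}
In an aligned limit the right side tends to zero, by Eqs.~(\ref{E}) and (\ref{T2b}). Either the fluctuations die out, or the polymers supply all the energy that they dissipate. The second alternative is the signature of elasto-inertial turbulence. Likewise, the closure $W\propto K$ can hold in the limit only if $K\to0$.

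\section{Non-Universal Aspects: Finite Extensibility}\label{cross}

The results of this section need no alignment. For molecules of finite length, $2\A_{yy}\le Q\nu_0$. One may take $Q=2\nu_pR_m/\nu_0$ for FENE-P and $Q=6\nu_p/\nu_0$ for rods. For a chain with bonds no longer than $d$,
\[
\sum_i|\bm r_i|^2=\frac1{N_p}\sum_{i<j}|\bm r_i-\bm r_j|^2\le\frac{d^2N_p^3}{12},
\]
so that $Q=c\zeta d^2N_p^3/12\nu_0$. With $\zeta\sim\nu_0d$ this has the form $cd^3N_p^3$ of the drag reduction parameter of PLB.

Equation~(\ref{sum}) gives
\begin{equation}
\int_0^{\RE}\Big(1-\frac{y^+}\RE-W^+\Big)^2dy^+\le(1+Q)V_b^+ .
\end{equation}
The part of the region $y<L/2$ in which $W^+\le1/4$ therefore has a total thickness of at most $16(1+Q)V_b^+$ wall units. This is a rigorous counterpart of the estimate $y^+\simeq12(1+Q)$ of PLB for the cross-over to the Newtonian plug. It is weaker by a factor of order $V_b^+$.

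The drag is also bounded from above. In Eq.~(\ref{T1c}) take $\phi'=1/[2(1+Q)]$ for $y^+<h=2\sqrt{1+Q}$, and $\phi'=0$ beyond. Assume that $h\le\RE$. The field $\tilde{\bm U}=\bm U-\phi\hat{\bm x}$ vanishes on the wall, and the plane average of $U_y$ is zero. Hence
\[
2\int_0^h|W^+|\,dy^+\le\int_0^h\overline{|\tilde{\bm U}|^2}\,dy^+\le\frac{h^2}2\int_0^h\overline{|\nabla\tilde{\bm U}|^2}\,dy^+ .
\]
Since $\phi'h^2=2$, the last term of Eq.~(\ref{T1c}) absorbs the Reynolds stress. What remains is
\begin{equation}
V_b^+\ge\phi'h-(1+Q)\phi'^2h=\frac1{2\sqrt{1+Q}} .
\end{equation}
The Fanning coefficient $2/(V_b^+)^2$ is thus at most $8(1+Q)$, at every Deborah number and every $\RE\ge2\sqrt{1+Q}$. Unlike the bounds of Chen {\it et al.} (2026), this allows arbitrarily strong elasticity. It concerns pressure-driven flow, and it does not cover infinitely extensible molecules.

\section{Summary and Discussion}

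Two of the three steps in the theory of the MDR now have rigorous forms, for a class of polymers wider than the one originally treated. The effective viscosity (\ref{nueff}) bounds the throughput exactly. Alignment removes the Reynolds stress, in a duct of any length and at any fixed Reynolds number. Together these give the log-law (\ref{log}). They also show that the vanishing of the Reynolds stress is not tied to a critical viscosity slope.

The results have definite limits. They concern smooth solutions, and they bound the throughput without determining it. Alignment is a hypothesis about the solution, and we have not shown that a non-laminar flow of uniform concentration attains it. The error in Eq.~(\ref{T2c}) is of order $\RE^5\delta^{1/5}$ in wall units when $\M\sim\RE^2$. Theorem~2 is therefore an asymptotic statement, and it does not conflict with the finite Reynolds stresses seen in simulations. Theorem~1 has no such restriction and can be tested on existing data.

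The number $11.7$ remains unexplained. If the MDR is an aligned state, an explanation must show why fluctuations maintain a wall-normal viscosity as large as $y^+/11.7$ when the Reynolds stress is vanishingly small.

\appendix*
\section{The Stokes Projector}

Let $|\cdot|_2$ be the root mean square over $\Sigma$. We use the following standard facts (Constantin and Foias, 1988; Galdi, 2011). The no-slip Stokes operator ${\cal S}$ is positive and self-adjoint on solenoidal fields, has a compact inverse, and satisfies $|{\cal S}^{1/2}\bm f|_2=|\nabla_\perp\bm f|_2$. Elliptic regularity gives $|\bm f|_{H^{j+2}}\le C|{\cal S}\bm f|_{H^j}$ for $j=0,1$. In two dimensions Agmon's inequality reads $\sup|\bm f|^2\le C|\bm f|_2|\bm f|_{H^2}$.

For $\bm f$ in the range of $\Pi$ these give $|\bm f|_{H^j}\le C\Lambda^{j/2}|\bm f|_2$ for $j\le3$. Consequently
\begin{gather}
|\nabla_\perp\bm f|_2+\sup|\bm f|\le C\Lambda^{1/2}|\bm f|_2,\nonumber\\
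\sup|\nabla_\perp\bm f|\le C\Lambda|\bm f|_2 . \label{A1}
\end{gather}
Let $\bm w_0$ be solenoidal and vanish on the wall. Expansion in eigenfunctions gives, for the same $\bm f$,
\begin{gather}
\int_\Sigma\nabla_\perp(\bm w_0-\Pi\bm w_0):\nabla_\perp\bm f=0,\nonumber\\
|\bm w_0-\Pi\bm w_0|_2\le\Lambda^{-1/2}|\nabla_\perp\bm w_0|_2 . \label{A2}
\end{gather}
Finally, if $\bm w$ vanishes on the wall, its divergence has zero mean. Bogovskii's operator then provides a field $\bm b$, linear in $\bm w$ and vanishing on the wall, with
\begin{equation}
\nabla_\perp\cdot\bm b=\nabla_\perp\cdot\bm w,\qquad |\bm b|_{H^1}\le C|\nabla_\perp\cdot\bm w|_2 . \label{A3}
\end{equation}

\end{document}
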